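# Serrin's problem for non-elliptic Hessian equations: symmetry of smooth solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez and Mira proved that real analytic solutions of Serrin's problem for a rotationally invariant equation $F(D^2u)=0$ on a simply connected planar domain are radial, with no ellipticity assumption. We prove this for all $C^\infty$ solutions, provided $F$ is smooth and does not vanish to infinite order at any multiple of the identity. In particular, it holds for every real analytic $F\not\equiv0$. Both results follow from one more general theorem. For general smooth $F$ the conclusion fails, even for uniformly convex solutions with nonzero Neumann data.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^2$ is a bounded simply connected domain with $C^\infty$ boundary and outer unit normal $\nu$. The real function $F$ on symmetric $2\times2$ matrices is invariant under orthogonal conjugation and does not vanish identically on any nonempty open set. For a constant $c\in\mathbb R$ we consider

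$$F(D^2u)=0\ \text{ in }\Omega,\qquad u=0,\quad \partial_\nu u=c\ \text{ on }\partial\Omega. \tag{1}$$

A smooth function is *flat* at a point if it vanishes there with all its derivatives. An *umbilic* of $u$ is a point of $\overline\Omega$ where $D^2u$ is a scalar matrix $\lambda I$.

### Previous results

For elliptic equations, radial symmetry goes back to Serrin [Se]. Fully nonlinear elliptic versions are due to Silvestre and Sirakov [SS] and Mira [M]. Without ellipticity, the best result known to us is the following analogue of Voss's theorem [V] on analytic Weingarten spheres.

**Theorem (Gálvez–Mira [GM]).** *If $u\not\equiv0$ solves (1) and is real analytic on $\overline\Omega$, then $\Omega$ is a disk and $u$ is radial.*

They also gave $C^\infty$ counterexamples. These are sums of radial bumps, so they have $c=0$.

Two related results on surfaces do not require analyticity. Gálvez, Mira and Tassi [GMT] treat spheres satisfying a uniformly elliptic inequality near their umbilics. Cheng [C] classifies closed surfaces satisfying the particular relation $\kappa_2=k\kappa_1^3$. He also excludes infinite-order contact at interior umbilics where the curvature diagram has a finite nonzero slope.

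### New results

**Theorem A.** *Let $u\in C^\infty(\overline\Omega)$, $u\not\equiv0$, solve (1). Then $\Omega$ is a disk and $u$ is radial about its center in each of the following cases.*

*(a) Near each scalar matrix at which it vanishes, $F$ is $C^\infty$, and $F$ is not flat at that matrix. This includes every real analytic $F$.*

*(b) The zero set of $F$ is semialgebraic.*

*(c) $u$ is real analytic on $\overline\Omega$.*

Case (c) is the theorem of [GM]. Cases (a) and (b) are new. They allow hyperbolic, degenerate and mixed-type equations, whose smooth solutions need not be analytic or have the unique continuation property. For instance, every $f(x_1)$ solves $\det D^2u=0$.

All three cases follow from a statement that requires no regularity of $F$. Write $|M|$ for the operator norm.

**Theorem B.** *Let $u\in C^\infty(\overline\Omega)$, $u\not\equiv0$, solve (1). Suppose that for each scalar value $\lambda I$ of $D^2u$ there are $\gamma\in(0,1)$ and $\varepsilon>0$ such that $M=D^2u-\lambda I$ satisfies*

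$$|\det M|\ge\gamma|M|^2\quad\text{or}\quad|\det M|\le|M|^{2+\gamma} \tag{G}$$

*at each point of $\overline\Omega$ where $|M|<\varepsilon$. Then $\Omega$ is a disk and $u$ is radial about its center.*

The alternative in (G) may depend on the point. Our last result shows that a hypothesis of this kind is needed even when $c\ne0$.

**Theorem C.** *There are an $F\in C^\infty$ vanishing at exactly one scalar matrix $\lambda I$, a smooth convex domain $\Omega$ that is not a disk, and a uniformly convex solution $u\in C^\infty(\overline\Omega)$ of (1) with $c>0$. Moreover, $M=D^2u-\lambda I$ satisfies $|\det M|\le C|M|^2/\log^2|M|$ wherever $|M|$ is small and nonzero.*

The other hypotheses of Theorem A(a) are also needed, even for polynomial $F$.

* Smoothness cannot be replaced by $C^k$ for a fixed $k\ge2$. Take $u=(1-|x|^2)_+^{k+1}$ on any domain containing the closed unit disk. In that disk $\Delta u$ and $\det D^2u$ are polynomials in $|x|^2$, so they satisfy a nontrivial polynomial relation. The relation persists outside, where both vanish.
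* Simple connectivity cannot be dropped. The non-radial annular examples of [GM] solve $\det(D^2u+2I)=0$.

A remark after Example 2.1 in the arXiv version of [GM] says that, for sums of bumps, $F$ can often be chosen analytic. Theorem A shows that such an $F$ cannot be analytic at the zero matrix.

### Method

Section 3 shows that $D^2u-\lambda I$ is nowhere flat. This is false locally, as the functions $f(x_1)$ show. The main new step, Lemma 2, follows a thin tube of eigenlines across $\Omega$ and contradicts the boundary conditions at its two ends. It is a quantitative form of the classical fact that the reciprocal of the nonzero curvature of a developable surface is affine along the rulings.

Section 4 adapts the index argument of Hopf, Voss and [GM], with a blow-up in place of analytic factorization. Section 5 replaces analytic continuation by an energy estimate and a hodograph transformation. An angular energy estimate and a periodic uniqueness argument also appear in [C], for the cubic relation.

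## 2. Preliminaries

Extend $u$ to a compactly supported smooth function on $\mathbb R^2$. As in [GM],

$$d(\Delta u)\wedge d(\det D^2u)=0\quad\text{on }\overline\Omega. \tag{2}$$

Indeed, otherwise $(\Delta u,\det D^2u)$ would cover an open set, and $F$ would vanish on an open set. Where the eigenvalues $a,b$ of $D^2u$ are distinct, (2) says $da\wedge db=0$. The proof of Theorem B uses the equation only through (2), so we may replace $u$ by $-u$.

Let $\tau$ be the positively oriented unit tangent of $\partial\Omega$ and $\kappa$ its curvature. Differentiating $Du=c\nu$ gives

$$D^2u\,\tau=c\kappa\,\tau\quad\text{on }\partial\Omega. \tag{3}$$

We use three classical results.

* **Unique continuation** ([BN]; see also [GMT, §3]). Let $w\in C^{1,1}_{\rm loc}$ solve a uniformly elliptic equation $a^{ij}w_{ij}+b^iw_i=0$ a.e. in a planar domain, with bounded measurable coefficients. If $Dw$ vanishes to infinite order at a point, then $w$ is constant.
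* **Cylinder theorem** [HN]. If $f\in C^2(\mathbb R^2)$ and $\det D^2f\equiv0$, then $D^2f\,\zeta\equiv0$ for some constant unit vector $\zeta$.
* **Hopf's lemma** ([H]; see also [GM, §3]). Let $P\neq0$ be a real homogeneous polynomial on $\mathbb R^2$ of degree $m+2\ge3$, with $\det D^2P=k(\Delta P)^2$ for a constant $k$. Then $P$ is a multiple of $|x|^{m+2}$ or of $(\xi\cdot x)^{m+2}$, where $|\xi|=1$.

We also need an elementary estimate. Let $f$ have bounded derivatives of all orders, and let $k\le K$. For every disk $B$ of radius $\varrho\le1$,

$$\sup_{10B}|D^kf|\le C(f,K)\,\varrho^{-k}\Big(\sup_B|f|+\varrho^K\Big). \tag{4}$$

This follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $K$.

### Theorem B implies Theorem A

Fix a scalar value $\lambda I$ of $D^2u$. Let $a,b$ be the eigenvalues of $M=D^2u-\lambda I$, with $|b|\le|a|=|M|$. It suffices to verify (G) at points of $\Omega$. In case (a) we read the hypothesis, as usual, as applying at every scalar matrix in the closure of the zero set of $F$; this makes no difference when $F$ is continuous.

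In each case there is a smooth function $\Phi$, not flat at the origin, such that $\Phi(a,b)=0$ wherever $|M|$ is small.

In case (a), take $\Phi(a,b)=F(\operatorname{diag}(\lambda+a,\lambda+b))$. If $\Phi$ were flat, so would $F$ be, by invariance.

In case (b), the admissible pairs $(a,b)$ form a semialgebraic set with empty interior. Such a set lies in the zero set of a nonzero polynomial.

In case (c), (2) holds for the analytic extension of $u$ to a compact semianalytic neighborhood of $\overline\Omega$. The image of this neighborhood under $(\operatorname{tr}M,\det M)$ is subanalytic, and has empty interior by Sard's theorem. Subanalytic subsets of the plane are semianalytic [BM, Theorem 6.1]. So near the origin the image lies in the zero set of an analytic $\Psi\not\equiv0$. Take $\Phi(a,b)=\Psi(a+b,ab)$.

Let $Q$, of degree $d\ge1$, be the first nonzero Taylor term of $\Phi$. Then $z=b/a$ satisfies $|Q(1,z)|\le C|M|$. There is $z_0>0$ such that $|Q(1,z)|\ge C^{-1}|z|^d$ for $|z|\le z_0$. Hence $|z|\ge z_0$ or $|z|\le C|M|^{1/d}$. Since $|\det M|=|z||M|^2$, condition (G) holds with any $\gamma<\min(z_0,1/d)$ and small $\varepsilon$. ∎

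Sections 3–5 prove Theorem B. If $D^2u$ is a constant scalar matrix, the conclusion is immediate from $u|_{\partial\Omega}=0$. We assume from now on that it is not.

## 3. Umbilics have finite order

Let $q$ be an umbilic, with $D^2u(q)=\lambda I$. Let $v$ be $u$ minus its second-order Taylor polynomial at $q$, so that $M=D^2u-\lambda I=D^2v$. Denote the eigenvalues of $M$ by $a,b$, with $|b|\le|a|$.

Decrease $\varepsilon$ so that $\varepsilon^\gamma<\gamma$. By (G), the set $W=\{x\in\overline\Omega:0<|M|<\varepsilon\}$ is the disjoint union of four subsets:

$$W_0:\ |\det M|\le|M|^{2+\gamma},\qquad W_s:\ \det M\le-\gamma|M|^2,\qquad W_\pm:\ \pm M\ge\gamma|M|I.$$

Each is closed in $W$, hence also open in $W$. Let $V=\Omega\cap B(q,\delta)$, with $\delta$ so small that $V$ is simply connected and $|M|<\varepsilon$ on $\overline V$.

**Lemma 1.** *Let $W'$ be one of $W_s,W_+,W_-$. If $W'$ meets $V$, then $W'$ is dense in $V$ and $v$ is not flat at $q$.*

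*Proof.* Since $M=0$ on $V\cap\partial W'$, the field $M\mathbf 1_{W'}$ is locally Lipschitz in $V$. Its derivative is $(DM)\mathbf 1_{W'}$ a.e. It is symmetric with curl-free rows, so it equals $D^2\tilde v$ for a non-affine $\tilde v\in C^2(V)$. Once $W'$ is known to be dense, we may take $\tilde v=v$.

*The case $W'=W_s$.* We have $\operatorname{tr}(AD^2\tilde v)=0$ for a measurable $A$ with $\gamma I\le A\le I$. Indeed, on $W_s$ give $A$ the eigenvalues $|b/a|$ and $1$ in the eigendirections of $a$ and $b$, and put $A=I$ elsewhere. By unique continuation, $\tilde v$ is not affine on any open set. So $W_s$ is dense in $V$. If $q\in\Omega$, unique continuation also shows that $v$ is not flat at $q$.

Suppose that $q=0\in\partial\Omega$ and $v$ is flat there. If $c=0$, then $\lambda=0$ by (3), so $v=u$. Its extension by zero across $\partial\Omega$ is a $C^{1,1}$ solution, contradicting unique continuation.

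If $c\ne0$, put $p=Du(0)=c\nu(0)$ and $z=p+\lambda x$. By the implicit function theorem, the equation

$$v=s\,p\cdot z+\tfrac12\lambda c^2s^2$$

defines a smooth function $s$ near $0$ that is flat at $0$. With $G=p\cdot z+\lambda c^2s$ we have $G(0)=c^2$ and $Dv=\lambda sp+G\,Ds$. Thus $D^2v=G\,D^2s+O(|Ds|)$. So near $0$ in $V$, $s$ solves a uniformly elliptic equation with bounded coefficients and no zeroth-order term. On $\partial\Omega$,

$$0=|Du|^2-2\lambda u-c^2=2z\cdot Dv-2\lambda v+|Dv|^2=G\,\beta\cdot Ds,$$

where $\beta=2z+2\lambda sp+G\,Ds$. The vector $\beta(0)=2p$ is transverse to $\partial\Omega$. Choose smooth coordinates in which $\partial\Omega=\{y_2=0\}$ and $\beta=\partial_{y_2}$. The even reflection of $s$ is then a $C^2$ solution of an equation of the same kind. Hence $s$, and so $v$, vanishes near $0$ in $V$. This contradicts the density of $W_s$.

*The case $W'=W_\pm$.* We may assume $W'=W_+$. We use a doubling argument from the theory of $\delta$-monotone maps (cf. [K]). Put $f=D\tilde v$. Integrating $D^2\tilde v$ along a segment $[x,y]\subset V$ gives

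$$(f(y)-f(x))\cdot\frac{y-x}{|y-x|}\ge\gamma|f(y)-f(x)|. \tag{5}$$

Define $\Lambda>1$ by $2\sqrt{1-\Lambda^{-2}}=\gamma$. Let $B$ be a disk with $\Lambda'B\subset V$, where $1<\Lambda'\le\Lambda$. Subtract a constant from $f$ so that $|f|\le\mu:=\operatorname{osc}_Bf$ on $\overline B$.

Given $y\in\Lambda'B\setminus\overline B$, let $x_1,x_2\in\partial B$ be the points of tangency from $y$. The sum of the two unit vectors $(y-x_i)/|y-x_i|$ has length at most $\gamma$. Adding (5) for $x_1$ and $x_2$ gives

$$2\gamma(|f(y)|-\mu)\le\gamma|f(y)|+2\mu,$$

so $|f(y)|\le4\mu/\gamma$. By iteration,

$$\operatorname{osc}_{2B}f\le C\operatorname{osc}_Bf\qquad\text{whenever }2B\subset V.$$

If $f$ were constant on a disk, it would therefore be constant on the connected set $V$. So $W_+$ is dense, and we take $f=Dv$.

Let $\zeta$ be a unit vector, equal to $-\nu(q)$ if $q\in\partial\Omega$. Put $t_k=(9/10)^kt_0$ with $t_0$ small, and $B_k=B(q+t_k\zeta,t_k/4)$. Then $B_k\subset2B_{k+1}\subset V$, so $\operatorname{osc}_{B_k}Dv\ge C^{-k}\operatorname{osc}_{B_0}Dv>0$. Thus $v$ is not flat at $q$. ∎

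Fix an integer $N$ with $(N-1)\gamma\ge30$.

**Lemma 2.** *Given $C_0$, for all sufficiently small $r>0$ there is no point $x_0\in W_0$ such that*

$$B(x_0,r)\subset\Omega,\qquad |M(x_0)|=r^N,\qquad |M|\le C_0r^N\ \text{ on }B(x_0,r).$$

*Proof.* Suppose there is one. All constants below are independent of $r$ and $x_0$. Replacing $u$ by $-u$ if necessary, choose Cartesian coordinates $(t,y)$ centered at $x_0$ with $M(0)=\operatorname{diag}(b,a)$ and $a(0)=r^N$.

*Step 1: equations along eigenlines.* On $W_0$ the eigenvalues are simple and $|b|\le|a|^{1+\gamma}$. Where the $b$-eigenline has finite slope $w$, write

$$M=h\begin{pmatrix}w^2&-w\\-w&1\end{pmatrix}+bI,\qquad h=\frac{a-b}{1+w^2}.$$

The identities $\partial_tM_{22}=\partial_yM_{12}$ and $\partial_tM_{12}=\partial_yM_{11}$ become

$$h_t+(hw)_y=-b_t,\qquad w_t+ww_y=E:=\frac{wb_t-b_y}{h}.$$

For $|\sigma|\le r^4$, let $y=Y(t,\sigma)$ solve $Y_t=w(t,Y)$ with $Y(0,\sigma)=\sigma$. Put $j=Y_\sigma$. Along these curves,

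$$Y_{tt}=E,\qquad j_t=w_yj,\qquad j_{tt}=E_yj,\qquad \frac{d}{dt}\log(hj)=-\frac{b_t}{h}. \tag{6}$$

By (4), $|D^kM|\le Cr^{N-k}$ on $B(0,r)$ for $k\le2$. Hence $B(0,r^2)\subset W_0$. On this disk $h=r^N(1+O(r))$ and $|D^kw|\le Cr^{-k}$. Put

$$\alpha=w_y(0)=O(r^{-1}),\qquad \ell(t)=1+\alpha t.$$

The initial values on our curves are $w=O(r^3)$, $j=1$ and $j_t=\alpha+O(r^2)$.

*Step 2: estimates in the tube.* Call $T\ge0$ *admissible* if, for $0\le t\le T$, all these curves exist, lie in $W_0$, and satisfy

$$\ell\ge r,\qquad |w|\le1,\qquad \tfrac12\le j/\ell\le2,\qquad \tfrac12\le r^{-N}hj\le2. \tag{7}$$

Small $T$ are admissible. If $T$ is admissible, then $T\le\operatorname{diam}\Omega$, so $\ell\le C/r$. On the tube swept out by the curves we therefore have

$$C^{-1}r^{N+1}\le|M|\le Cr^{N-1}. \tag{8}$$

The tube is the region between two $1$-Lipschitz graphs at vertical distance at least $r^5$. So each of its points lies in $10B$ for some disk $B$ of radius $r^6$ contained in the tube or in $B(0,r^2)$. On $B$ we have $|M|\le Cr^{N-1}$ and $|\det M|\le Cr^{2N+28}$. Apply (4) with $K=N$, and use the lower bound in (8). At every point of the tube, for $k\le2$, we get

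$$|D^kM|\le C|M|r^{-8k},\qquad |D^k\det M|\le C|M|^2r^{26-8k}.$$

The quantities $a,h,w$ are smooth homogeneous functions of $M$, of degrees $1,1,0$. Also $a\asymp h\asymp|M|$ and $b=\det M/a$. Hence

$$|Dw|+|Dh|/h\le Cr^{-8},\qquad |D^kb|\le Ch\,r^{26-8k}.$$

It follows that $|E|+|E_y|+|b_t/h|\le Cr^{10}$. Integrating (6), and using $j\le C/r$, we obtain

$$w=O(r^3),\qquad j_t=\alpha+O(r^2),\qquad j=\ell+O(r^2),\qquad hj=r^N(1+O(r)). \tag{9}$$

Moreover $Y(t,0)=O(r^{10})$, so the tube contains the segment $[0,T]\times\{0\}$.

By (8), the tube stays in a compact subset of $W_0$. So there is a largest admissible $T$, which we now fix. By (9), the last three conditions in (7) hold strictly.

*Step 3: the tube does not focus.* Suppose $\ell(T)=r$. Put $d=rT/(1-r)$, so $d\le\min(T,Cr)$. For $0\le s\le1$ we have $\ell(T-sd)=r(1+s)$. Then (9) gives

$$r^{1-N}M_{22}(T-sd,0)=\frac1{1+s}+O(r).$$

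By Taylor's formula, the left side differs from a polynomial in $s$ of degree less than $N$ by $O(r^{1-N}d^N)=O(r)$. But $1/(1+s)$ has positive distance from those polynomials in $C[0,1]$. This is a contradiction for small $r$. Hence $\ell(T)>r$.

*Step 4: the two ends.* By (3), at a point of $W_0\cap\partial\Omega$ the $b$-eigenline is tangent or normal to $\partial\Omega$. By continuity, the same alternative holds at nearby boundary points. In the tangent case the boundary is locally an integral curve, which other integral curves cannot cross.

Maximality of $T$ therefore forces one of our curves to meet $\partial\Omega$ orthogonally at time $T$, at a point $q_+$. The same argument for negative $t$ gives a point $q_-$. Along $\partial\Omega$ near $q_\pm$ we have $\nu=\pm(1,w)/\sqrt{1+w^2}$. Taking the divergence of this unit field, and using (6), (9) and $j\ge r/2$, we find

$$\kappa(q_\pm)=\pm\frac{(1+w^2)w_y-wE}{(1+w^2)^{3/2}}=\pm k_\pm\alpha+O(r), \tag{10}$$

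where $k_\pm>0$ is the value of $1/(j\sqrt{1+w^2})$ at $q_\pm$. On the other hand, (3) gives

$$c\kappa(q_\pm)=\lambda+a(q_\pm),\qquad 0<a(q_\pm)\le Cr.$$

If $c=0$, this is impossible for small $r$, whether or not $\lambda=0$.

If $c\ne0$, then $\lambda/c=k_+\alpha+O(r)=-k_-\alpha+O(r)$. The two main terms have opposite signs, so $\lambda=O(r)$. For small $r$ this forces $\lambda=0$. Then $D^2u=M=O(r)$ on both tubes, so $Du(q_+)-Du(q_-)=O(r)$. But $Du(q_\pm)=c\nu=(\pm c,0)+O(r)$, a contradiction. ∎

**Proposition 3.** *For every $\lambda$, the field $M=D^2u-\lambda I$ is not flat at any point of $\overline\Omega$.*

*Proof.* Otherwise the flat points form a nonempty closed proper subset of $\overline\Omega$. Take $q$ in its relative boundary, so that $M\not\equiv0$ on $V$. By Lemma 1, $V\cap W\subset W_0$.

Choose a path $\Gamma$ with $\Gamma(0)=q$, $\Gamma((0,1])\subset V$ and $M(\Gamma(1))\ne0$. Let it start as a unit-speed segment, along the inner normal if $q\in\partial\Omega$. For small $r$ we have $B(\Gamma(s),2r)\subset V$ whenever $3r\le s\le1$.

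The maximum of $|M|$ on $\overline B(\Gamma(s),r)$ is less than $r^N$ at $s=3r$, by flatness. It is greater than $r^N$ at $s=1$. So it equals $r^N$ for some $s$, and is attained at a point $x_0\in W_0$. By (4), $|M|\le C_0r^N$ on $B(x_0,r)$, with $C_0$ independent of $r$. This contradicts Lemma 2. ∎

## 4. Existence of a radial umbilic

Place an umbilic at the origin. By Proposition 3, $v=P+O(|x|^{m+3})$, where $P\ne0$ is homogeneous of degree $m+2\ge3$. Identity (2) also holds for $v$, and its lowest-order term is

$$d(\Delta P)\wedge d(\det D^2P)=0.$$

By Euler's identity, either $\Delta P=0$ or $\det D^2P$ is a constant multiple of $(\Delta P)^2$. By Hopf's lemma, the umbilic has one of three types:

* *harmonic*: $\Delta P=0$;
* *cylindrical*: $P$ is a multiple of $(\xi\cdot x)^{m+2}$, with $|\xi|=1$;
* *radial*: $P$ is a multiple of $|x|^{m+2}$.

In particular, the non-umbilic points are dense. Identify $\mathbb R^2$ with $\mathbb C$, and at non-umbilic points put

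$$\phi=u_{11}-u_{22}-2iu_{12},\qquad\omega=\phi^2/|\phi|^2.$$

Then $\omega=\bar\zeta^{\,4}$ for every unit eigenvector $\zeta$ of $D^2u$. By (3), $\omega=\bar\tau^{\,4}$ at non-umbilic boundary points.

**Lemma 4.** *Near a cylindrical umbilic $q$, all umbilics are cylindrical. The function $\omega$ extends continuously to them, and the extension satisfies $\omega=\bar\tau^{\,4}$ on $\partial\Omega$.*

*Proof.* If $V$ met $W_s$ or $W_\pm$, Lemma 1 would give $|\det M|\ge\gamma|M|^2$ throughout $V$. This is incompatible with $\det D^2P=0$. Hence $|\det M|\le|M|^{2+\gamma}$ on $\overline V$. So all nearby umbilics are zeros of $M$ and are cylindrical.

Let $x_i\to q$ be non-umbilic points of $\overline\Omega$. We show that $\omega(x_i)\to\bar\xi^{\,4}$ along a subsequence. Let $T_{i,k}$ be the homogeneous Taylor term of degree $k$ of $M$ at $x_i$. Then $T_{i,0}\ne0$, $T_{i,k}\to0$ for $k<m$, and $T_{i,m}\to D^2P$. Put

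$$\mathcal N_i(s)=\max_{0\le k\le m}\|T_{i,k}\|s^k.$$

As a function of $\log s$, the function $\log\mathcal N_i$ is convex and piecewise affine. After passing to a subsequence, its successive slopes $0=k_0<\dots<k_l=m$ do not depend on $i$. Let $s_{i,n}$ be the scale at which the slope changes from $k_{n-1}$ to $k_n$. All these scales tend to zero.

Along a further subsequence, $T_{i,k_n}/\|T_{i,k_n}\|\to S_n\ne0$ for $0\le n\le l$, and

$$\frac{M(x_i+s_{i,n}y)}{\mathcal N_i(s_{i,n})}\longrightarrow H_n(y)\qquad(1\le n\le l)$$

locally uniformly, where $H_n$ is the Hessian of a polynomial. The Taylor remainder disappears because $\mathcal N_i(s)\ge C^{-1}s^m$. Both $S_{n-1}$ and $S_n$ are homogeneous components of $H_n$.

The inequality $|\det M|\le|M|^{2+\gamma}$ gives $\det H_n=0$ on a half-plane, hence everywhere. By the cylinder theorem, $S_{n-1}$ and $S_n$ annihilate a common constant line. A nonzero $2\times2$ matrix polynomial annihilates at most one constant line. So all these lines equal $\xi^\perp$, the line annihilated by $S_l$. Thus $M(x_i)/|M(x_i)|\to\pm\xi\otimes\xi$, and $\omega(x_i)\to\bar\xi^{\,4}$.

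Consequently $\omega$ has a limit at each cylindrical umbilic along the dense set of non-umbilic points. These limits define a continuous extension.

Finally, let $q\in\partial\Omega$. If $q$ is a limit of non-umbilic boundary points, then $\omega(q)=\bar\tau(q)^4$ by continuity. Otherwise $M$ vanishes on a boundary arc through $q$. This forces $\xi\cdot\tau(q)=0$, which gives the same conclusion. ∎

**Proposition 5.** *There is a radial umbilic in $\overline\Omega$.*

*Proof.* Suppose not. At a harmonic umbilic $q$ we have $\phi=A(z-q)^{m(q)}(1+o(1))$ with $A\ne0$, so $q$ is an isolated umbilic. By Lemma 4 and compactness, there are finitely many harmonic umbilics, and $\omega$ is continuous elsewhere.

Remove small disks around them. The total change of $\arg\omega$ along the oriented boundary of the remaining region is zero. On the other hand, $\omega=\bar\tau^{\,4}$ on $\partial\Omega$, and $\tau$ turns by $2\pi$. So, as the radii tend to zero, this change tends to

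$$-8\pi-4\pi\sum_{q\in\Omega}m(q)-2\pi\sum_{q\in\partial\Omega}m(q)<0,$$

where the sums run over the harmonic umbilics. This is a contradiction. ∎

## 5. From a radial umbilic to global symmetry

Place a radial umbilic at the origin. Let $(r,\varphi)$ be polar coordinates, with orthonormal frame $e_r,e_\varphi$.

**Lemma 6.** *The origin lies in $\Omega$, and $v$ is radial near it.*

*Proof.* The matrix $r^{-m}M$ is smooth in $(r,\varphi)$ up to $r=0$. At $r=0$ it has eigenvectors $e_r,e_\varphi$, with nonzero constant eigenvalues in the ratio $(m+1):1$. So $r^{-m}a$, $r^{-m}b$, the corresponding unit eigenvectors $e_1,e_2$, and $\mu=a_r/b_r$ are all smooth in $(r,\varphi)$ up to $r=0$. At $r=0$ we have $e_1=e_r$, $e_2=e_\varphi$ and $\mu=m+1$.

Let $\chi=\partial_\varphi v$, which is a smooth function of $x$. Differentiating the Hessian eigenvalues of rotated copies of $v$ gives

$$a_\varphi=D^2\chi(e_1,e_1),\qquad b_\varphi=D^2\chi(e_2,e_2).$$

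By (2), $a_\varphi=\mu b_\varphi$ in $\Omega$. Put $t=\log r$. The entries of $r^2D^2\chi$ in the polar frame are $\chi_{tt}-\chi_t$, $\chi_{t\varphi}-\chi_\varphi$ and $\chi_t+\chi_{\varphi\varphi}$. Therefore, in $\Omega$ near $0$,

$$\chi_{tt}-(m+2)\chi_t-(m+1)\chi_{\varphi\varphi}=r\,\mathcal L\chi. \tag{11}$$

Here $\mathcal L$ is a second-order operator in $\partial_t,\partial_\varphi$ whose coefficients are smooth in $(r,\varphi)$ up to $r=0$.

Suppose $\chi$ has a first nonzero Taylor term $r^dg(\varphi)$. Then $d>m+2$, because $P$ is radial. By (11),

$$(m+1)g''=d(d-m-2)g$$

on an interval. No nonzero trigonometric polynomial satisfies this. Hence $\chi$ is flat at $0$.

Suppose now that $0\in\partial\Omega$. Since $M(e_r,e_\varphi)=r^{-2}(\chi_t-\chi)$ and $|a-b|\asymp r^m$, we have $e_1-e_r=O(r^k)$ for every $k$. Write the boundary as $x_2=f(x_1)$ with $f(0)=f'(0)=0$. For small $x_1>0$ its tangent is an eigendirection close to $e_r$, so it is the direction of $e_1$. Thus $x_1f'-f$ is flat at $0$, and so are $f$ and $\kappa$. By (3), $\lambda+a=c\kappa$ is then flat along the boundary. This contradicts $|a|\asymp r^m$. Hence $0\in\Omega$.

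For small $r$, equation (11) can now be written on full circles as

$$\chi_{tt}=A\chi_{\varphi\varphi}+B\chi_{t\varphi}+\text{lower-order terms}.$$

Here $A\ge1$, and all coefficients are bounded together with their first derivatives in $(t,\varphi)$. Integration by parts shows that

$$\mathcal E(t)=\int_0^{2\pi}\big(\chi^2+\chi_t^2+A\chi_\varphi^2\big)\,d\varphi$$

satisfies $\mathcal E'\le C\mathcal E$. So $\mathcal E(t)\le e^{C(t-t_0)}\mathcal E(t_0)$ for $t_0<t$. By flatness, the right side tends to zero as $t_0\to-\infty$. Thus $\chi=0$ near the origin. ∎

**End of the proof of Theorem B.** Put $U=u-Du(0)\cdot x$. Let $R>0$ be maximal such that $B_R=B(0,R)$ lies in $\Omega$ and $U$ is radial on $B_R$. In this proof, "flat" means flat at every point of $\partial B_R$.

Let $U_0(r)$ be the angular mean of $U$, so that $U-U_0$ is flat. We have

$$D^2U_0=b_0I+\rho_0\,e_r\otimes e_r,\qquad b_0=U_0'/r,\qquad\rho_0=rb_0'.$$

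If $\rho_0$ were flat, then $D^2u-b_0(R)I$ would be flat, contrary to Proposition 3. So $\rho_0$ vanishes at $R$ to a finite order $n\ge0$. Dividing by $\rho_0$, we can write

$$D^2u=b_0I+\rho_0\,(e_r\otimes e_r+S)$$

near $\partial B_R$, with $S$ smooth and flat. So near this circle $D^2u$ has smooth eigenvectors

$$e_1=(\cos\theta,\sin\theta),\qquad e_2=(-\sin\theta,\cos\theta),$$

and smooth eigenvalues, which we now denote by $a,b$. With $\rho=a-b$, the functions $\theta-\varphi$, $b-b_0$ and $\rho-\rho_0$ are flat.

*The circle $\partial B_R$ touches $\partial\Omega$.* Suppose instead that $\overline{B_R}\subset\Omega$. The function $b-b_0(R)$ equals $(r-R)^{n+1}$ times a smooth nonvanishing factor. So

$$b-b_0(R)=\pm\sigma^{n+1},$$

where $\sigma$ is smooth, differs from a radial function by a flat function, and has $\sigma_r>0$ on $\partial B_R$. Thus $(\sigma,\theta)\in(-\delta,\delta)\times\mathbb R/2\pi\mathbb Z$ are coordinates near the circle. By (2), $a$ also depends only on $\sigma$. Since $|\rho|\asymp|\sigma|^n$, for small $\delta$ we have

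$$|a'|+|b'|\le C|\rho|/\sigma\qquad(0<\sigma<\delta). \tag{12}$$

Write the position vector as $x=X_1e_1+X_2e_2$. The vector-valued form

$$d(Du)=a\,(dX_1-X_2\,d\theta)\,e_1+b\,(dX_2+X_1\,d\theta)\,e_2$$

is closed. This gives the linear system

$$\rho\,\partial_\sigma X_1=b'\,(X_1+\partial_\theta X_2),\qquad\rho\,\partial_\sigma X_2=a'\,(\partial_\theta X_1-X_2).$$

Its coefficients do not depend on $\theta$. By (12), the $k$-th Fourier coefficient $Z_k(\sigma)$ of $(X_1,X_2)$ satisfies $|Z_k'|\le C_k|Z_k|/\sigma$. Hence

$$|Z_k(\sigma)|\le(\sigma/\sigma_1)^{C_k}|Z_k(\sigma_1)|\qquad(0<\sigma_1<\sigma<\delta).$$

Now $X_1=r\cos(\varphi-\theta)$ and $X_2=r\sin(\varphi-\theta)$ differ from functions of $\sigma$ by flat functions. So $Z_k$ is flat at $0$ for $k\neq0$. Letting $\sigma_1\to0$ gives $Z_k=0$ on $(0,\delta)$ for all $k\ne0$.

Thus $X_1,X_2,a,b$ depend only on $\sigma$, and a rotation $Q$ about the origin acts by translating $\theta$. It follows that $D^2(U\circ Q)=D^2U$ on a larger disk that does not depend on $Q$. Since $U\circ Q=U$ on $B_R$, the function $U$ is radial on the larger disk. This contradicts the maximality of $R$.

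*The circle equals $\partial\Omega$.* Near a contact point, write $\partial\Omega$ as $r=R+d(\varphi)$ with $d\ge0$. Where $d>0$ the point is not umbilic. By (3), the tangent there is an eigenvector close to $\pm e_\varphi$, so it is $\pm e_2$. Hence

$$|d'|\le C|\theta-\varphi|\le Cd.$$

Where $d=0$ we have $d'=0$. Gronwall's inequality gives $d\equiv0$ near the contact point. So the contact set is open and closed in the connected curve $\partial\Omega$, and $\Omega=B_R$.

Finally, $u=U+Du(0)\cdot x$ vanishes on $\partial B_R$, where $U$ is constant. So $Du(0)=0$, and $u$ is radial. ∎

## 6. Proof of Theorem C

We construct a solution of the linear system above with one non-radial Fourier mode.

**The profile.** Choose a smooth nonincreasing function $\eta$ on $[1,3]$ with $\eta(1)=1$, $\eta'(1)<0$ and $\eta=0$ on $[2,3]$. Define $A,B,G$ on $[1,3]$ by

$$A''=12r^{-5}\eta,\quad A(1)=1,\quad A'(1)=-3,\qquad B=\tfrac12(rA'-A),\qquad G=2A+B.$$

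For $r>1$ we have $A<r^{-3}$ and $A'<-3r^{-4}$. Hence $B<0$ and $G<0$ there. Also

$$B(1)=-2,\qquad B'=6r^{-4}\eta\ge0,\qquad G\sim3\eta'(1)(r-1)^2\quad\text{as }r\to1.$$

For $r>1$ put

$$\rho=-\frac1G\exp\int_2^r\frac{3B(s)}{sG(s)}\,ds>0,\qquad b=\int_1^r\frac{\rho(s)}{s}\,ds.$$

The first integrand has a double pole at $1$ with positive leading coefficient. So $\rho$ and $b$ extend smoothly by zero to $r\le1$, and $|\log\rho|\asymp(r-1)^{-1}$ as $r\downarrow1$. By construction,

$$rA'=A+2B,\qquad rb'=\rho,\qquad(\rho G)'=3b'B. \tag{13}$$

Set

$$\lambda=-\frac1{B(2)}\int_1^2bB'\,dr>0.$$

**The solution.** Extend $A,B$ to smooth compactly supported functions on $(0,\infty)$. Let $(r,\theta)$ be polar coordinates in a parameter plane, with polar frame $e_1,e_2$. For small $\delta>0$, the map

$$X=(r+\delta A\cos2\theta)\,e_1+\delta B\sin2\theta\,e_2$$

is $C^1$-close to the identity, so it is a diffeomorphism of the plane. For $r\le3$ define

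$$p=(\lambda+b)X+\tfrac13\delta\rho G\,(2\cos2\theta\,e_1-\sin2\theta\,e_2).$$

Using (13), we compute

$$p_r-(\lambda+b)X_r=\rho(1+\delta A'\cos2\theta)\,e_1=\rho\,(X_r\cdot e_1)\,e_1,$$

$$p_\theta-(\lambda+b)X_\theta=-\delta\rho G\sin2\theta\,e_1=\rho\,(X_\theta\cdot e_1)\,e_1.$$

So $p\circ X^{-1}$ has symmetric derivative. It is therefore the gradient of a smooth function $u$ on $X(\{r<3\})$, and

$$D^2u\circ X=(\lambda+b)I+\rho\,e_1\otimes e_1\ \ge\ \lambda I.$$

**The boundary.** By (13), for $r\ge1$,

$$p\cdot e_2=\delta\Big((\lambda+b)B-\tfrac13\rho G\Big)\sin2\theta=\delta\Big(\lambda B(r)+\int_1^rbB'\Big)\sin2\theta.$$

This vanishes for $2\le r\le3$, by the choice of $\lambda$.

Normalize $u$ to vanish at $X(5/2,0)$, and let $\Omega=\{u<0\}$. For $\delta=0$, the function $u$ is radial with positive radial derivative. So for small $\delta$, the set $\Omega$ is a smooth convex domain. Its boundary is the image under $X$ of a graph $r=r(\theta)\in(2,3)$.

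Along this boundary, $Du$ is a positive multiple of $e_1$, and the tangent is $e_2$. Since $D^2u(e_1,e_2)=0$, the function $|Du|$ equals a constant $c>0$ there. By (3), $c\kappa=\lambda+b(r)$.

If $\Omega$ were a disk, then $r(\theta)$ would be constant, because $b'>0$. Then $X_\theta$ would be parallel to $e_2$ along the boundary. But $X_\theta\cdot e_1=-\delta G\sin2\theta\not\equiv0$. So $\Omega$ is not a disk.

**The equation.** The pair $(\Delta u,\det D^2u)$ is a smooth function of $r\in[1,3]$, with the value at $r=1$ also taken for $r<1$. Its range is a compact set with empty interior. Choose $\Psi\in C^\infty(\mathbb R^2)$ with exactly this zero set, and put $F=\Psi(\operatorname{tr},\det)$. Then $F$ is smooth and invariant, it vanishes identically on no open set, and $F(D^2u)=0$. Its only scalar zero is $\lambda I$, since $\rho>0$ for $r>1$.

Finally, $M=D^2u-\lambda I$ has eigenvalues $b+\rho$ and $b$. By (13), $b\sim-\rho G/6\asymp\rho\,(r-1)^2$ as $r\downarrow1$. Hence

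$$\frac{\det M}{|M|^2}\asymp(r-1)^2\asymp\frac1{\log^2|M|}.\qquad∎$$
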